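# Inertial Limit on the Current and Power of a Maxwell's Demon Type Engine

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how fast a Maxwell's demon type engine can run when its potential is chosen freely. The engine is a particle coupled to two baths at different temperatures, and one coupling is a periodic step function of position. In the overdamped theory the optimal current and power are then infinite. We keep the mass $M$ and prove an inequality valid for every potential. It bounds the work and a viscous loss per cycle by the logarithm of the number of velocity relaxation times in a cycle. We also construct potentials that reach this bound up to a constant factor. As $M\to0$, the largest current is therefore of order $\ln(1/M)$ and the largest power of order $\ln^2(1/M)$.

PACS Numbers: 05.40.-a, 05.60.-k, 05.70.Ln

---

A single bath in equilibrium cannot drive a particle around a periodic potential [1]. Two baths at different temperatures can, if their relative influence varies with position [2-4]. The resulting engine is autonomous, and its performance depends strongly on the shape of the potential. It is natural to ask how large the current and the power can be made by choosing this shape.

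Millonas [5] derived such an engine from a Hamiltonian. With a load $F\ge0$ added, its equation of motion is

$$M\ddot Q+\Gamma(Q)\dot Q+U'(Q)+F=\xi_A(t)+\sqrt{f(Q)}\,\xi_B(t).\tag{1}$$

Here $U$ and $f$ have period $\lambda$, and the Boltzmann constant is unity. The independent white noises $\xi_A$ and $\xi_B$ have strengths $2\Gamma_AT$ and $2\Gamma_B\overline T$. Together they act as one noise of strength $2\Gamma\theta$, where

$$\Gamma=\Gamma_A+\Gamma_Bf,\qquad \theta=(\Gamma_AT+\Gamma_Bf\,\overline T)/\Gamma .\tag{2}$$

Jayannavar [6] corrected the overdamped limit taken in ref. [5] and obtained the current. In cycles per unit time, and with the load included, his result is

$$J_0=\frac{1-e^{\Phi(\lambda)}}{\int_0^\lambda dy\,\theta(y)^{-1}e^{-\Phi(y)}\int_y^{y+\lambda}\Gamma(x)e^{\Phi(x)}dx},\qquad \Phi(x)=\int_0^x\frac{U'+F}{\theta}\,dQ.\tag{3}$$

A potential is indispensable. For $U=F=0$, eqn. (3) gives no current, contrary to a remark in ref. [6], and the same holds at any mass [7].

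Berger, Schmiedl and Seifert [8] optimized the overdamped current over potentials. They found that the optimum is infinite when the temperature is piecewise constant. They attributed this to the overdamped limit and the infinite temperature gradient, and expected a cutoff in any real system. The recent optimization in ref. [9] is also overdamped.

The known results with inertia do not determine this cutoff. Small-mass theorems [10,11] assume fixed regular coefficients. The underdamped current [12] and the kinetic heat leak [13] have been studied for particular potentials. Bounds from entropy production [14,15] apply to all potentials, but they allow a power of order $1/M$. That order is attained by weakly damped engines with time-dependent control [16].

In this report we show that inertia cuts off the divergence logarithmically, even when the steps are perfectly sharp.

Let $\Gamma$ and $\theta$ be positive periodic functions, constant on each of $K$ segments per period. This is the case in eqn. (2) when $f$ is a step function. The potential may be any continuous periodic function that is smooth on each closed segment. It may depend on $M$, and we impose no bound on its height, slope or curvature.

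Write $\theta_+$ and $\theta_-$ for the largest and smallest temperatures, $\Gamma_+$ for the largest friction, and $\gamma=\Gamma_+/M$. Let $\Theta>0$ be the sum of the upward temperature jumps in one period, and put

$$\Sigma_0=\Big(\int_0^\lambda\!\sqrt\Gamma\,dQ\Big)^2,\quad \Sigma_1=\Big(\int_0^\lambda\!\sqrt{\Gamma\theta/\theta_+}\,dQ\Big)^2,\quad \Lambda=\ln\frac{\Gamma_+^2\lambda^2}{M\theta_+}.\tag{4}$$

The current is $J=\lim_{t\to\infty}Q(t)/\lambda t$ and the power is $P=F\lambda J$. Our upper bound holds almost surely for the limit superior, and our lower bound for the limit inferior. Neither relies on ergodicity.

**Upper bound.** *For each $\epsilon>0$ there are constants $C$ and $L_0$, depending only on $\epsilon$ and $\theta_-/\theta_+$, with the following property. Suppose that every segment is longer than $L_0$ times its thermal length $\sqrt{M\theta_+}/\Gamma$. Then, for every $U$ and every $F\ge0$, a positive current satisfies*

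$$F\lambda+\Sigma_1J\le(1+\epsilon)\,K\theta_+\ln\big[C(1+\gamma/J)\big].\tag{5}$$

**Lower bound.** *Fix the profiles and $0<\epsilon<1$. For all sufficiently small $M$ and every load with $0\le F\lambda\le(1-\epsilon)\Theta\Lambda$, there is a smooth potential for which*

$$F\lambda+\Sigma_0J\ge(1-\epsilon)\,\Theta\Lambda .\tag{6}$$

Let $J_{\max}$ and $P_{\max}$ be the suprema over all potentials and loads. It follows that, as $M\to0$,

$$\frac{\Theta}{\Sigma_0}-o(1)\le\frac{J_{\max}}{\Lambda}\le\frac{K\theta_+}{\Sigma_1}+o(1),\qquad 
\frac{\Theta^2}{4\Sigma_0}-o(1)\le\frac{P_{\max}}{\Lambda^2}\le\frac{K^2\theta_+^2}{4\Sigma_1}+o(1).\tag{7}$$

The left-hand inequalities are eqn. (6) at $F=0$ and at $F\lambda=\Theta\Lambda/2$. For the others, note that the logarithm in eqn. (5) is at most $\Lambda+O(1)$ when $J\ge\theta_+/\Gamma_+\lambda^2$, and that $P\le(F\lambda+\Sigma_1J)^2/4\Sigma_1$. For smaller $J$, eqn. (5) gives $P=O(\Lambda)$.

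To prove eqn. (5), introduce the reduced position, time and velocity

$$dx=\frac{\Gamma\,dQ}{\sqrt{M\theta_+}},\qquad ds=\frac{\Gamma\,dt}{M},\qquad v=\dot Q\sqrt{M/\theta_+}.$$

With $W=(U+FQ)/\theta_+$ and $\vartheta=\theta/\theta_+\le1$, eqn. (1) becomes

$$dx=v\,ds,\qquad dv=-(W'(x)+v)\,ds+\sqrt{2\vartheta}\,dB,\tag{8}$$

where $B$ is a standard Brownian motion.

We solve eqn. (8) segment by segment, from any state that is not at rest on a step. Crossings of a step cannot accumulate in finite time. Indeed, Girsanov's theorem removes the drift locally, and the successive crossing speeds then form McKean's multiplicative random walk [17]. The law of that walk is independent of the noise strength on either side, and it tends to infinity.

On functions of the energy $H=v^2/2+W$, the generator acts as

$$Lg(H)=(\vartheta-v^2)g'(H)+\vartheta v^2g''(H).\tag{9}$$

Fix $\beta\in(0,1)$ and put

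$$\varphi=e^{\beta H},\qquad \kappa=4/(1-\beta),\qquad w=\ln2\kappa,\qquad L_0=w+3.$$

Since $L\varphi\le\beta\varphi[1-(1-\beta)v^2]$, there is a speed $v_0$, depending only on $\beta$, such that

$$L\varphi\le-|v|\varphi\quad\text{for }|v|\ge v_0.\tag{10}$$

We fix a smooth increasing function $\omega(y)$, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. We write $W_-=\max(-W,0)$ and $H_-=\max(-H,0)$. Throughout the proof of eqn. (5), constants $C$ depend only on $\beta$ and $\theta_-/\theta_+$.

**We first bound the energy gained in an interval $(p,q)$ of constant temperature.** By an excursion we mean a path that enters at one end and is followed until it leaves. We use two facts.

The first is equilibrium. Suppose particles are injected at both ends with flux $e^{-H/\vartheta}|v|\,dv=e^{-H/\vartheta}dH$. They then leave with the same flux, and their density inside is $e^{-H/\vartheta}$. This is seen by continuing $W$ to a confining potential and observing the Gibbs state. The same statement holds for a half-line with a confining potential.

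The second is that phase space is a plane, so that paths with interlacing end points must meet. This is the idea behind Fomin's inequalities for planar walks [18]. Let $A$ be an event determined by the exit point, and let $\chi(z)$ be its probability starting from $z$. By hypoellipticity, $\chi$ is continuous in the interior. Along a path from $z$ it is therefore a continuous martingale in $[0,1]$, which ends at the indicator of $A$.

If $\chi(z)>0$, this martingale stays above $\chi(z)/2$ with positive probability. Choose one such path, and call it $\mathcal C$. It joins $z$ to an exit point in $A$. By the strong Markov property, any other path that meets $\mathcal C$ goes on to realize $A$ with probability at least $\chi(z)/2$. Hence, if a family of equilibrium excursions has flux $\nu$, and each member either meets $\mathcal C$ or exits in $A$, then

$$\tfrac12\nu\,\chi(z)\le\text{equilibrium flux of }A.\tag{11}$$

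Let $z$ be an entry point at $p$ with energy $E$, and let $D\ge0$. Take $A$ to be exit at $q$ with energy above $E+D$. An excursion entering at $p$ above $z$ either meets $\mathcal C$ or leaves at $q$ above the end of $\mathcal C$. These excursions have flux $\vartheta e^{-E/\vartheta}$, so eqn. (11) gives $\chi(z)\le2e^{-D/\vartheta}$.

For exit at $p$, first continue $W$ beyond $q$ to a confining potential and remove the exit at $q$. This can only increase the probability of returning to $p$ with energy above $E+D$. An excursion entering above $z$ now either meets $\mathcal C$ or returns with a higher energy than $\mathcal C$ does. The same bound follows. Entry at $q$ is symmetric. Thus, from every entry point and for every $W$,

$$\mathrm{Prob}(H_{\rm exit}>H_{\rm entry}+D)\le4e^{-D},\qquad \langle\varphi_{\rm exit}\rangle\le\kappa\,\varphi_{\rm entry}.\tag{12}$$

We also need a bound for certain interior starting points. There is a $\delta\in(0,1]$, depending only on $\theta_-/\theta_+$, with the following property. Suppose that for some $b\in(p,q)$,

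$$\int_p^b(1+\sqrt{2W_-})\,dx\le\delta,\qquad \max_{[p,b]}W>7.\tag{13}$$

Then every point $z=(x,v)$ with $H(z)=4$ and $W\le4$ on $[p,x]$ satisfies

$$\langle\varphi_{\rm exit}\rangle_z\le C.\tag{14}$$

To prove this, consider the equilibrium excursions that enter at $p$ with $5<H<6$. Their flux is bounded below by a positive constant. While they remain in the band $4<H<7$, they cannot reach $b$.

Apply Itô's formula to $1-\omega(H-4)+\omega(H-6)$, and bound the occupation density by the equilibrium density. By eqn. (9), the flux of excursions that leave the band before they exit is at most

$$C\int_p^bdx\int_{4<H<7}(1+v^2)\,dv\le C\int_p^b(1+\sqrt{2W_-})\,dx\le C\delta .$$

For small $\delta$, at least half of the flux therefore stays in the band and returns to $p$.

Now take $A$ to be exit at either end with energy above $E\ge7$. Prolong $\mathcal C$ backwards from $z$ to $(x,0)$ and then to $(p,0)$. The added piece lies in $H\le4$. Every excursion that stays in the band separates $(p,0)$ from the end of $\mathcal C$. It cannot meet the added piece, so it meets $\mathcal C$. Eqn. (11) gives $\chi(z)\le Ce^{-E}$, which proves eqn. (14).

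**We next bound the energy that the particle can gain from the temperature steps.** Label the steps $a_i$, $i\in\mathbb Z$, and let $I_i=[a_i-w-1,a_i]$ be the interval just before step $i$. Suppose that

$$W\le-v_0^2/2\quad\text{on every }I_i\text{ with }i\le0.\tag{15}$$

Nothing is assumed about the size of $W$ elsewhere. Start at $z=(a_0,v)$ with $v>0$, and stop at the first time $\tau_X$ at which a given point $X\in I_1$ is reached. We claim that, for all $S>0$,

$$\big\langle\varphi(\tau_X)\,1_{\tau_X\le S}\big\rangle\le C\,(1+S+\varphi(z)).\tag{16}$$

Eqn. (9) alone would allow exponential growth in $S$. The linear growth is the source of the logarithm in eqn. (5).

Put $h=7+v_0^2/2$ and $u=e^{\beta H/2}$. By eqn. (9) and concavity,

$$L\frac{u}{1+u}\le\frac\beta2\,\frac{u}{(1+u)^2}\Big(1-\frac{v^2}2\Big).$$

Since $u/(1+u)$ lies in $[0,1]$, Itô's formula gives

$$\Big\langle\int_0^{S\wedge\tau_X}(1+v^2)\,e^{\beta H/2}\,1_{H\le h+1}\,ds\Big\rangle\le C(1+S).\tag{17}$$

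For each $i\le0$, define $b_i>a_i$ by $\int_{a_i}^{b_i}(1+\sqrt{2W_-})\,dx=\delta$. Call step $i$ *blocked* if $W>7$ somewhere on $[a_i,b_i]$, and *open* otherwise.

We now choose lines that are not crossed too often at low energy. Let $n(y)$ be the mean sum of $(1+|v|)e^{\beta H/2}1_{H\le h+1}$ over the crossings of $y$ before time $S\wedge\tau_X$. Since $|dx|=|v|\,ds$, eqn. (17) gives $\int n\,dy\le C(1+S)$.

Choose $p_i\in[a_i-w-1,a_i-w]$ so that $n(p_i)$ is at most the integral of $n$ over this unit interval. At a blocked step put $q_i=a_i$. At an open step choose $q_i\in(a_i,b_i)$ so that

$$\frac{n(q_i)}{1+\sqrt{2W_-(q_i)}}\le\frac1\delta\int_{a_i}^{b_i}n\,dy .$$

Call all the $p_i$, and the $q_i$ of open steps, the *counting lines*. We have $1+\sqrt{2W_-}\le(1+|v|)(1+\sqrt{2H_-})$, and $e^{\beta H/2}(1+\sqrt{2H_-})$ is bounded for $H\le h+1$. Summing over all crossings of counting lines before time $S\wedge\tau_X$, we obtain

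$$\Big\langle\sum\varphi\,1_{H\le h+1}\Big\rangle\le C(1+S).\tag{18}$$

Call $[p_i,q_i]$ a *window*. Its length lies between $w$ and $w+2$. The remaining intervals, $(q_i,p_{i+1})$ for $i<0$ and $(q_0,X)$, are isothermal. The motion alternates between visits to windows and excursions in these intervals.

In window $i$ define

$$\Psi=\begin{cases}e^{x-p_i}\,\omega(H-h_i)\,\varphi,&v>0,\\ e^{q_i-x}\,\omega(H-h)\,\varphi,&v\le0,\end{cases}\tag{19}$$

where $h_i=h$ at an open step and $h_i=2$ at a blocked step. By eqn. (15) and the definition of an open step, $\Psi$ vanishes for $|v|\le v_0$. It is therefore smooth in $v$. By eqn. (10), $L\Psi\le0$ wherever the factor $\omega$ equals one. Hence

$$L\Psi\le C(1+v^2)\,1_{2\le H\le h+1}.\tag{20}$$

The exponential prefactor in eqn. (19) equals $1$ when the particle enters a window. It is at least $e^w=2\kappa$ when the particle leaves.

Let $R_m$ be the mean sum of $\varphi_{\rm exit}1_{H_{\rm exit}>h}$ over the first $m$ excursions, counting only those begun before time $S$. Each such excursion is followed to its end, and $R_0=0$. An excursion starting from $z$ itself contributes at most $\kappa\varphi(z)$. All others start at the exit of a window and are of three kinds.

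(i) The factor $\omega$ in eqn. (19) equals one at the start, so that $\Psi\ge2\kappa\varphi$ there. We sum Itô's formula for $\Psi$ over the window visits that precede the first $m$ excursions, up to time $S$. At a window entry with $H>h$ we have $\Psi\le\varphi$, and this weight is counted in $R_{m-1}$. At an entry with $H\le h$, $\Psi$ vanishes except at a line $p_i$, where eqn. (18) applies. An initial visit adds at most $C\varphi(z)$. By eqns. (17) and (20), the mean sum of $\varphi$ at the starts of these excursions is at most

$$\frac{R_{m-1}+C(1+S+\varphi(z))}{2\kappa}.$$

By eqn. (12), their contribution to $R_m$ is at most $\kappa$ times this.

(ii) The excursion starts on a counting line with $H<h+1$. By eqns. (12) and (18), these contribute at most $C(1+S)$.

(iii) The excursion starts at a blocked step with $H<3$. It contributes nothing unless it reaches $H=4$. When it first does so, eqn. (14) applies, and its expected contribution is at most $C$. Itô's formula for $\omega(H-3)$ and eqn. (17) bound the mean number that reach $H=4$ before time $S$ by $C(1+S)$. At most one further excursion is in progress at time $S$.

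Altogether,

$$R_m\le\tfrac12R_{m-1}+C(1+S+\varphi(z)),$$

so $R_m\le C(1+S+\varphi(z))$ for all $m$. Arrival at $X$ is the exit of an excursion, and an arrival with $H\le h$ has bounded weight. This proves eqn. (16).

**We now convert eqn. (16) into a bound on the current.** Let $W$ rise by $\Delta\ge0$ per period, and put

$$E_i=\max_{k\le i}\max_{I_k}W,\qquad\text{so that}\qquad E_{i+K}=E_i+\Delta .$$

We may start at $a_0$ with positive velocity, since $J\le0$ on paths that never cross a step to the right. Let $\tau_i$ be the first time at which $a_i$ is reached. For $\sigma>0$ define

$$Y_i=e^{-\sigma\tau_i}\big(1+e^{\beta(H(\tau_i)-E_i)}\big).$$

Restart the process at $\tau_i$ and measure energies from $E_i+v_0^2/2$, so that eqn. (15) holds. Integrating eqn. (16) against $\sigma e^{-\sigma S}dS$ gives, for $X\in I_{i+1}$,

$$\big\langle e^{-\sigma\tau_X}e^{\beta(H(\tau_X)-E_i)}\big\rangle_i\le C(1+1/\sigma)\,Y_i.\tag{21}$$

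Here $\langle\cdot\rangle_i$ is conditional on the history up to $\tau_i$.

We claim that

$$\langle Y_{i+1}\rangle_i\le C(1+1/\sigma)\,e^{-\beta(E_{i+1}-E_i)}\,Y_i .$$

For the second term of $Y_{i+1}$, take $X=a_{i+1}$ in eqn. (21). For the first term there is nothing to prove if $E_{i+1}=E_i$. Otherwise take $X$ at the maximum of $W$ on $I_{i+1}$, so that $H(\tau_X)\ge E_{i+1}$ and $\tau_X\le\tau_{i+1}$. Iterating over $n$ periods gives

$$\langle e^{-\sigma\tau_{Kn}}\rangle\le Y_0\,[C(1+1/\sigma)]^{Kn}\,e^{-\beta n\Delta}.\tag{22}$$

Fix a trial current $j>0$. Let $A_n$ be the event that the particle advances $n$ periods within the physical time $t=n/j$. On this event $\tau_{Kn}\le\gamma n/j$.

We compare the engine with one that carries the extra load $r\sqrt{\Gamma\theta}$, where $r>0$ is a constant. Denote probabilities for this second engine by $\mathrm{Prob}_r$. Eqn. (22) applies to it with

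$$\Delta=\big(F\lambda+r\sqrt{\theta_+\Sigma_1}\big)/\theta_+ .$$

Taking $\sigma=j/\gamma$, we find

$$\mathrm{Prob}_r(A_n)\le Y_0\,e^{n}\,[C(1+\gamma/j)]^{Kn}\,e^{-\beta n\Delta}.\tag{23}$$

By Girsanov's theorem, the density of the original law with respect to the loaded one is $\exp(r\tilde B_t/\sqrt2-r^2t/4)$, where $\tilde B$ is a Brownian motion under the loaded law. Hölder's inequality with exponents $1/(1-\beta)$ and $1/\beta$ gives

$$\mathrm{Prob}(A_n)\le\big[\mathrm{Prob}_r(A_n)\,e^{r^2t/4\beta}\big]^{1-\beta}.$$

Choose $r=2\beta^2j\sqrt{\Sigma_1/\theta_+}$. Then $\mathrm{Prob}(A_n)$ decays exponentially in $n$ whenever

$$\beta F\lambda+\beta^3\Sigma_1j>\theta_+\big(1+K\ln[C(1+\gamma/j)]\big).\tag{24}$$

For every such $j$, the Borel–Cantelli lemma gives $J\le j$ almost surely. The left side of eqn. (24) increases with $j$ and the right side decreases. Hence $J$ is at most the value of $j$ at which they are equal. Taking $\beta^3=1/(1+\epsilon)$ and enlarging $C$ proves eqn. (5).

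**We turn to the lower bound.** The construction uses a perturbed test function, a standard tool of averaging theory [19]. We choose the test function first and derive the potential from it.

Use units in which $\lambda=\Gamma_+=\theta_+=1$, so that $\Lambda=\ln(1/M)$. Constants may now depend on the profiles and on $\epsilon$, but not on $M$ or $F$. Put

$$\eta=\epsilon/5,\qquad d=M^{1/2-\eta},\qquad \alpha=(\tfrac12-2\eta)\Lambda,$$

so that $de^{\alpha}=M^\eta\to0$.

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For a step at $Q_i$, put $\zeta_i=\zeta((Q-Q_i)/d)$. Let $\varsigma_i=+1$ if the temperature falls there from left to right, and $\varsigma_i=-1$ otherwise. Define the smooth periodic functions

$$\psi=\frac1Z\exp\Big[-\frac12\Big(1-\sum_i\zeta_i\Big)\ln\Gamma+\alpha\sum_i\varsigma_i\zeta_i\Big],\qquad \mu=\frac{M^{\eta/2}}{d}\sum_i\zeta\Big(\frac{Q-Q_i}{2d}\Big).\tag{25}$$

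The constant $Z$ is fixed by $\int_0^1\Gamma\psi\,dQ=1$. The function $\psi$ is constant near each step. Integration over the segments gives

$$\int_0^1\theta\frac{\psi'}{\psi}\,dQ=2\alpha\Theta,\qquad \int_0^1\frac{dQ}{\psi}=\Sigma_0+o(1),\qquad \int_0^1\mu\,dQ=o(1).$$

Define the potential by

$$U'+F=G=\theta\frac{\psi'}{\psi}-\frac j\psi-\mu,\tag{26}$$

where the constant $j$ is chosen to make $U$ periodic. The three integrals above give

$$F+\Sigma_0j=(1-4\eta)\Theta\Lambda+o(\Lambda).\tag{27}$$

In particular $0<j\le C\Lambda$. We also have

$$|G|\le C\Lambda/d,\qquad |\psi'|\le C\psi\Lambda/d,\qquad |\psi''|\le C\psi\Lambda^2/d^2.$$

Let $\xi=\sqrt M\dot Q$, and consider the test function

$$\Xi=\int_0^Q\Gamma\psi\,dQ'+\sqrt M\,\xi\psi+\frac{M}{2\Gamma}(\xi^2-\theta)\psi'.\tag{28}$$

It is continuous across the steps, because $\psi'$ vanishes near them. If $\mathcal G$ is the generator of eqn. (1), direct differentiation gives

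$$\mathcal G\Xi=\theta\psi'-G\psi+\mathcal R=j+\mu\psi+\mathcal R,\qquad \mathcal R=\frac{\sqrt M\,\xi}{\Gamma}\Big[\frac12(\xi^2-\theta)\psi''-G\psi'\Big].\tag{29}$$

The remainder vanishes at distances greater than $d$ from the steps. The derivative bounds then give

$$|\mathcal R|\le C\Lambda^2M^{\eta/2}(1+|\xi|^3)\,\mu\psi .$$

For small $M$ this is at most $\mu\psi$ when $|\xi|\le M^{-\eta/8}$. For larger $|\xi|$ we use $\mu\psi\le C/M$. This gives $|\mathcal R|\le M^{-2}|\xi|^3\le M\xi^{2k}$, where $k$ is a fixed integer with $(2k-3)\eta\ge24$. Hence, everywhere,

$$\mathcal G\Xi\ge j-M\xi^{2k}.\tag{30}$$

Since $\sqrt M|G|/\Gamma\le1$ for small $M$, every positive integer $l$ satisfies

$$\mathcal G\xi^{2l}\le(\Gamma/M)(C_l-\xi^{2l}),$$

with $C_l$ independent of $M$. All moments of $\xi$ are therefore bounded in time. The martingales in Itô's formula for $\xi^{2l}$ and $\Xi$ then have variances of order $t$, and are $o(t)$ almost surely. It follows that $\xi^2=o(t)$, and that the long-time average of $\xi^{2k}$ is at most a constant independent of $M$.

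At fixed $M$ we have $\Xi-Q=O(1+\xi^2)$. Eqn. (30) thus gives $J\ge j-CM$ almost surely. Together with eqn. (27), this proves eqn. (6).

Two special cases are of physical interest. The first is the Büttiker–Landauer motor with a step temperature, for which ref. [8] found the divergence. Take uniform friction, and equal hot and cold halves at temperatures $T_h$ and $T_c$. By eqn. (7), the largest mean velocity obeys

$$\frac{T_h-T_c}{\Gamma\lambda}\,\Lambda\,(1-o(1))\le\lambda J_{\max}\le\frac{8T_h^2}{\Gamma\lambda(\sqrt{T_h}+\sqrt{T_c})^2}\,\Lambda\,(1+o(1)).\tag{31}$$

Thus the best potential improves on the diffusive velocity scale only by the logarithm of the ratio of the period to the thermal length. The velocity stays far below the thermal speed, which grows as $M^{-1/2}$.

The second is a heavy load. In the overdamped theory, eqn. (26) with $\mu=0$ gives $J_0=j$ exactly. There $\alpha$ may be taken as large as we please, provided $d$ is small enough, so any load can be lifted at any speed. At finite mass, eqn. (5) gives instead

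$$\frac{J}{\gamma+J}\le C\exp\Big[-\frac{F\lambda}{(1+\epsilon)K\theta_+}\Big].\tag{32}$$

No choice of potential prevents the current from falling exponentially with the work done per cycle.

In conclusion, we have obtained a bound on the current of the two-bath engine that holds at finite mass for every potential. For step couplings it replaces the infinite overdamped optimum by a current of order $\ln(1/M)$ and a power of order $\ln^2(1/M)$, and both orders are attained. The power allowed by entropy production alone, of order $1/M$, is therefore far out of reach for this engine. We have not determined the exact coefficients in eqn. (7). In particular, our upper coefficients do not vanish with the temperature difference, so they are weak near equilibrium. The proof of the upper bound rests on the planarity of phase space and does not cover engines with more than one coordinate.
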